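# Existence of horizon entropy and the second law in $f(T)$ gravity with nonminimal coupling to matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the thermodynamics of the apparent horizon in flat, closed and open Friedmann–Robertson–Walker universes, for a Lagrangian that is an arbitrary function of the torsion scalar and of the densities of several fluids. We require the horizon entropy to be a function of state, and we leave the matter at its own temperature. In the non-equilibrium description we construct an entropy whose production is never negative under the null energy condition. It gives one sufficient condition for the generalized second law, valid for every coupling and curvature. We then determine exactly when an equilibrium description exists. In a flat universe it exists at the Hawking temperature if and only if all fluids couple to torsion in the same way. In a curved universe this condition decides whether it exists at any temperature, and for nondegenerate linear couplings the Hawking temperature singles out general relativity. Finally, we exhibit a universe that crosses the phantom divide and obeys the second law at all times, although every entropy–area relation violates that law in it.

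## 1. Introduction

Teleparallel gravity describes gravitation by the torsion of a flat connection. With the torsion scalar $T$ as its Lagrangian it is equivalent to general relativity. Replacing $T$ by a function $f(T)$ gives second-order field equations that can drive cosmic acceleration [1]. Harko, Lobo, Otalora and Saridakis extended these theories by multiplying the matter Lagrangian by a second function of $T$ [2].

The field equations of general relativity can be read as a Clausius relation, both on local horizons [3] and on the apparent horizon of a Friedmann–Robertson–Walker (FRW) universe [4, 5]. In modified gravity an entropy production term may be needed [6, 7]. Bamba and Geng gave non-equilibrium and equilibrium descriptions of $f(T)$ cosmology [8], and Azizi and Borhani carried them over to nonminimal coupling [9]. The latter found the second law to hold when an effective coupling $\mathcal F$ is non-negative in the first description, and when $2H^2+\dot H\ge0$ in the second. Their analysis assumes flat space, assigns entropy to an effective dark fluid, and puts all matter at the horizon temperature. Its production term has no fixed sign.

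Another approach defines the horizon entropy by integrating the Clausius relation for the true matter flux [10, 11]. In this way Azhar and Karami found that, for dust at the horizon temperature in flat $f(Q)$ cosmology, the second law is equivalent to $\dot H\le0$ [12]. The assumption of equal temperatures was dropped by Tian and Booth [13], and by Cruz, Cruz, Saavedra and Saridakis for flat Friedmann equations of the form $f(H)\propto\rho$ [14].

The Clausius integral can always be evaluated along a given solution. It is automatically a function of state when one variable describes the state, as in flat, minimally coupled $f(T)$ cosmology. With spatial curvature or several nonminimally coupled fluids there are more variables, and the integral may depend on the history. In this paper we determine when it does, and we prove a second law in either case. We use two tools from classical thermodynamics: Carathéodory's treatment of heat as a one-form [15], and Willems' available storage function [16].

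Section 2 derives the equations of motion. Sections 3 and 4 treat the first and second laws in the non-equilibrium and equilibrium pictures. Section 5 concludes. We set $c=\hbar=k_B=1$.

## 2. The equations of motion

We consider the action

$$I=\int d^4x\,|e|\,\mathcal L(T,\rho_1,\dots,\rho_M),\tag{1}$$

where $\mathcal L$ is smooth and $\rho_i$ is the energy density of the $i$th perfect fluid. Particle number and entropy are conserved for each fluid, as in Brown's variational principle [17]. This class contains every $f(T,\mathcal L_m)$ theory with $\mathcal L_m=-\sum_i\rho_i$. It also contains the linear couplings

$$\mathcal L=U(T)-\sum_iB_i(T)\rho_i,\qquad U=\frac{T+f_1(T)}{16\pi G},\qquad B_i=1+\lambda_if_2(T).\tag{2}$$

The model of [2, 9] is the case $\lambda_i=\lambda$.

The real homogeneous and isotropic teleparallel geometries are classified in [18]. They satisfy the antisymmetric field equations identically. In the sign convention of [2], their torsion scalars are

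$$T=-6H^2+\frac{6k}{a^2}\quad(k=0,1),\qquad T=-6\Big(H\pm\frac1a\Big)^2\quad(k=-1),\tag{3}$$

where $H=\dot a/(Na)$ and $N$ is the lapse. Put $b=0$ for $k=0,1$ and $b=\pm1/a$ for $k=-1$, and define

$$x=H^2+\frac{k}{a^2},\qquad y=H(H+b).\tag{4}$$

In every case $T=6x-12y$ and $H\,\partial T/\partial H=-12y$.

The reduced Lagrangian is $Na^3\mathcal L$, and the conservation laws make each $\rho_i$ a function of $a$. Varying $N$ and then setting $N=1$ gives $\mathcal L+12y\mathcal L_T=0$, where a subscript $T$ denotes a partial derivative at fixed densities. The equations of motion are therefore

$$\mathcal L=(T-6x)\mathcal L_T,\tag{5}$$

$$\dot\rho_i=-3H(\rho_i+p_i).\tag{6}$$

For $H\ne0$, the equation obtained by varying $a$ follows from these by reparametrization invariance.

We introduce

$$\Phi=16\pi G\,\mathcal L_T,\qquad B_i=-\frac{\partial\mathcal L}{\partial\rho_i},\qquad h=\sum_iB_i(\rho_i+p_i),\qquad \eta=\sum_iB_i\,d\rho_i .\tag{7}$$

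Then $d\mathcal L=\mathcal L_TdT-\eta$, and the differential of (5) is

$$\Phi\,dx+2y\,d\Phi=\frac{8\pi G}{3}\,\eta.\tag{8}$$

Along a solution this becomes

$$\Phi\Big(\dot H-\frac{k}{a^2}\Big)+(H+b)\dot\Phi=-4\pi Gh.\tag{9}$$

For $k=0$ and the model of [2], Eqs. (5) and (9) reproduce Eqs. (15) and (16) of that paper.

A *state* is a point $(u,\rho_1,\dots,\rho_M)$ with $u=|k|/a$. We work on a compact region

$$\mathcal D=\{\rho_i^-\le\rho_i\le\rho_i^+,\ \ 0\le u\le u^+(\rho)\},\tag{10}$$

where $\rho_i^-<\rho_i^+$ and $u^+$ is positive and continuous. The face $u=0$, denoted $\mathcal D_0$, is the state space of the flat universe. We make two standing assumptions:

- Eq. (5) has a smooth solution $H(u,\rho)>0$ on $\mathcal D$, which is a simple root. On $\mathcal D_0$ this means $D\equiv\mathcal L_T+2T\mathcal L_{TT}\ne0$.
- On $\mathcal D$ we have $x>0$, $\Phi>0$ and $B_i>0$. Thus a horizon exists and the couplings have their usual signs. It follows that $y>0$.

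For $u>0$, the variables $(T,\rho_i)$ are also coordinates. Indeed, they determine $x$ and $y$ smoothly through (5). They then determine $u$, because $u^2=x-y$ for $k=1$ and $u^2=(x-y)^2/(2y-x)$ for $k=-1$.

A *history* is a piecewise smooth solution in $\mathcal D$ along which each fluid obeys the null energy condition $\rho_i+p_i\ge0$. We require horizon entropies to be functions of state that do not depend on the equations of state, as is true of $A/4G$ in general relativity. The pressures are accordingly arbitrary, and every curve with $\dot u=-Hu$ and non-increasing densities is a history.

## 3. Non-equilibrium picture

### 3.1 First law of thermodynamics

The apparent horizon has radius $r=x^{-1/2}$, area $A=4\pi r^2$ and areal volume $V=4\pi r^3/3$. Following [5], we take the heat crossing it to be $\delta Q=AHr\,h\,dt=-V\eta$. The weights $B_i$ are those with which the fluids source Eq. (9). They also make $\delta Q$ invariant under redefinitions of the $\rho_i$.

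Dividing by the Hawking temperature $1/(2\pi r)$ and using (8), we obtain the Clausius form

$$\omega=-\frac{8\pi^2}{3}r^4\,\eta=\frac{\pi}{G}\big[\Phi\,d(r^2)-2yr^4\,d\Phi\big].\tag{11}$$

Along a history, $\omega=8\pi^2r^4Hh\,dt\ge0$.

The same form appears if one uses the dynamical temperature $T_h=[1-\dot r/(2Hr)]/(2\pi r)$. With $E_i=\rho_iV$ and $W_i=(\rho_i-p_i)/2$, Eq. (6) gives

$$\sum_iB_i(-dE_i+W_i\,dV)=3HVh\Big(1-\frac{\dot r}{2Hr}\Big)dt=T_h\,\omega.\tag{12}$$

The results below therefore hold for either convention.

The customary non-equilibrium entropy is of Wald type, $S_W=\Phi A/4G$. By (11),

$$dS_W-\omega=\frac{\pi}{G}\,(r^2+2yr^4)\,d\Phi.\tag{13}$$

This production term is negative whenever $\Phi$ decreases. The term found in [9] is proportional to $d\mathcal F$, with $\mathcal F=2\Phi-1$, and likewise has no fixed sign.

To obtain a non-negative production we adapt the storage function of [16]. Fix a constant $S_*$ and define

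$$\hat S(X)=S_*-\sup_\gamma\int_\gamma\omega,\tag{14}$$

where $\gamma$ runs over the histories that start at the state $X$. The supremum is finite, because $r^4B_i$ is bounded on $\mathcal D$ and each $\rho_i$ decreases within a bounded interval.

Let $\gamma$ be a history from $X$ to $Y$. Following it by any history from $Y$ gives a history from $X$. The supremum at $X$ is therefore at least $\int_\gamma\omega$ plus the supremum at $Y$, so

$$\Sigma[\gamma]\equiv\hat S(Y)-\hat S(X)-\int_\gamma\omega\ \ge\ 0.\tag{15}$$

If another function $S'\le S_*$ obeys this inequality, then $S'(X)\le S_*-\int_\gamma\omega$ for every $\gamma$ from $X$. Hence $S'\le\hat S$.

We next find when the production vanishes. Suppose that $d\omega=0$. The state space is contractible, so $\omega=dS$. By (11), $S$ depends only on the densities and decreases in each. Normalize it by $S(\rho^-)=S_*$. Every state can be joined by a history to a state with densities $\rho^-$: hold the densities fixed until $u$ is small, and then lower them. Thus $\hat S=S$ and $\Sigma=0$.

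Conversely, suppose that some function of state has zero production on all histories. Take a small coordinate parallelogram whose two edge directions decrease every coordinate. Its two routes from the initial to the final corner are histories, so $\int\omega$ is the same on both. By Stokes' theorem, $d\omega$ vanishes on such pairs of directions. These directions form an open cone, so $d\omega=0$.

**Result 1.** *For every Lagrangian (1) and every $k$, the function of state (14) obeys the entropy balance $\Delta\hat S=\int\omega+\Sigma$ with $\Sigma\ge0$ on all histories. It is the largest such function bounded by $S_*$. The production can be eliminated if and only if $d\omega=0$, and in that case $d\hat S=\omega$.*

In general relativity $\omega=dA/4G$, so $\hat S$ is the Bekenstein–Hawking entropy up to a constant.

### 3.2 Second law of thermodynamics

Let $s\ge0$ be the actual entropy density of the matter, so that $sa^3$ is constant. Let $S_m$ be the matter entropy in the proper volume inside the horizon. In a closed universe we take the smaller of the two balls that the horizon bounds.

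If $\xi$ is the comoving geodesic radius of the horizon, then $\dot S_m=sA\,a\dot\xi$. On the horizon $\sqrt{1-kr^2/a^2}=Hr$, so $\dot r=Hr(1+a\dot\xi)$. Differentiating $r=x^{-1/2}$ also gives $\dot r=-Hr^3(\dot H-k/a^2)$. Together these imply $a\dot\xi=qH^2r^2$, where $q=-1-\dot H/H^2$ is the deceleration parameter. Therefore

$$\dot S_m=Ar^2H^2\,q\,s.\tag{16}$$

Adding (15), we find for any $t_1<t_2$

$$\big[\hat S+S_m\big]_{t_1}^{t_2}\ \ge\ \int_{t_1}^{t_2}Ar^2H\,(2\pi h+qHs)\,dt.\tag{17}$$

**Result 2.** *For every Lagrangian (1), every $k$ and any matter temperatures, $\hat S+S_m$ is non-decreasing on each part of a history where*

$$2\pi h+qHs\ge0.\tag{18}$$

In particular, the second law holds in every decelerating phase. This includes $q>1$, where the equilibrium criterion of [8, 9] fails.

For accelerating phases, suppose that one fluid is dust, with density $\rho_d$ and weight $B_d$. Then $h\ge B_d\rho_d$, and $\sigma=s/\rho_d$ is constant in time. Condition (18) follows from

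$$-qH\le\frac{2\pi B_d}{\sigma}.\tag{19}$$

The observed matter density and the entropy of the relic radiation give $1/\sigma$ of order $1$ eV, while $H_0$ is of order $10^{-33}$ eV. For $B_d$ and $q$ of order unity, (19) therefore holds by more than thirty orders of magnitude. This remains true in a phantom phase and in a de Sitter future with a comparable Hubble rate.

## 4. Equilibrium picture

An equilibrium description consists of smooth functions of state $S$ and $\chi>0$ such that

$$\omega=\chi\,dS\tag{20}$$

along all histories. The velocities of histories span the tangent space, so (20) is an identity of one-forms. By (12), it is the first law without a production term, at a temperature $\chi$ times the Hawking value. No effective dark fluid is introduced.

### 4.1 First law of thermodynamics

Put $\eta'=\sum_i(\partial_TB_i)\,d\rho_i$. From $\eta=\mathcal L_TdT-d\mathcal L$ and $d\mathcal L_T=\mathcal L_{TT}dT-\eta'$ we get $d\eta=dT\wedge\eta'$. Define

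$$\Xi=\eta\wedge\eta'=\sum_{i<j}(B_i\,\partial_TB_j-B_j\,\partial_TB_i)\,d\rho_i\wedge d\rho_j.\tag{21}$$

We call the coupling *universal* if $\Xi=0$ on the state space, that is, if $\partial_T(B_i/B_j)=0$ there for all $i,j$. The $f(T,\mathcal L_m)$ theories above are universal. For the model (2), the coefficients in (21) are $(\lambda_j-\lambda_i)f_2'$. Universality then means that all $\lambda_i$ are equal, unless $f_2$ is constant.

Consider first the flat universe. Here $T=-6x$ and (5) reads $\mathcal L=2T\mathcal L_T$. Its differential is $D\,dT=2T\eta'-\eta$. Consequently $dT\wedge\eta=-2T\,\Xi/D$ and $dT\wedge\eta'=-\Xi/D$. Since $\omega=-96\pi^2T^{-2}\eta$, we obtain

$$d\omega=-\frac{8\pi^2r^4}{D}\,\Xi\qquad\text{on }\mathcal D_0.\tag{22}$$

Thus $\omega=dS_0(\rho)$ for some function $S_0$ if and only if the coupling is universal. For any coupling, (11) with $y=H^2$ gives

$$\omega=-\frac{2\pi}{GH^3}\,d(H\Phi)=\Phi^3\,d\Big(\frac{\pi}{GH^2\Phi^2}\Big).\tag{23}$$

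So in flat space some integrating factor always exists.

Now let $k=\pm1$. Eq. (20) implies $\omega\wedge d\omega=0$, whereas (11) gives

$$\omega\wedge d\omega=-\Big(\frac{8\pi^2r^4}{3}\Big)^2dT\wedge\Xi.\tag{24}$$

Since $(T,\rho_i)$ are coordinates, universality is necessary, whatever $\chi$ may be.

It is also sufficient. At fixed densities the $B_i$ depend on $u$ only through $T$, so their ratios are independent of $u$. Hence $\omega$ is proportional to its value on $\mathcal D_0$ at the same densities, and that value is $dS_0$ by (22). We obtain (20) with

$$S=S_0(\rho),\qquad \chi=\frac{r^4B_1}{(r^4B_1)\big|_{u=0}}.\tag{25}$$

Because $\omega$ has no $du$ component, any solution of (20) has $\partial_uS=0$. If we require $\chi=1$ on flat states, (25) is therefore the only solution, up to an additive constant in $S$.

**Result 3.** *The equilibrium descriptions of the theories (1) are classified as follows.*

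| | Universal coupling | Non-universal coupling |
|---|---|---|
| $k=0$ | Exists at the Hawking temperature | Exists, but not at the Hawking temperature |
| $k=\pm1$ | Exists; the flat description extends uniquely, by (25) | Does not exist for any $\chi$ |

Eq. (25) has a direct meaning. If the densities are held fixed, no heat flows and the universe relaxes to a flat de Sitter state. The entropy of the initial state equals that of this final state.

The two pictures are closely related when the coupling is universal. Normalize $S(\rho^-)=S_*$. Every history satisfies $\int\omega\le\chi_{\max}(S_*-S)$, where $S$ is evaluated at its starting point. Histories that first let $u$ decay give integrals approaching $S_*-S$. Hence

$$0\le S-\hat S\le(\chi_{\max}-1)(S_*-S).\tag{26}$$

We now specialize to the model of [2, 9], $\mathcal L=U-B\rho$ with $B=1+\lambda f_2$. On flat states with $B\ne2TB'$, Eq. (5) gives $\rho=(U-2TU')/(B-2TB')$. Substituting into $\Phi$ and (11), we find

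$$S_0=\frac1{4G}\int\Big(\Phi_0+2T\frac{d\Phi_0}{dT}\Big)dA,\qquad \Phi_0=\frac{(1+f_1')(1+\lambda f_2)-\lambda f_2'\,(T+f_1)}{1+\lambda(f_2-2Tf_2')},\tag{27}$$

with $T=-24\pi/A$. For $\lambda=0$ this is the known entropy of flat $f(T)$ and $f(Q)$ cosmology [11, 12].

In a curved universe, the temperature of this model has the Hawking value exactly when $\partial_T(B/x^2)=0$. Eq. (5) gives $6x=T-\mathcal L/\mathcal L_T$ and $6\,\partial_Tx=\mathcal L\mathcal L_{TT}/\mathcal L_T^2$. The condition is therefore

$$B'\,\mathcal L_T\,(T\mathcal L_T-\mathcal L)=2B\,\mathcal L\,\mathcal L_{TT}.\tag{28}$$

At fixed $T$, both sides are polynomials in $\rho$. They agree on an interval, and hence for all $\rho$. Choose $\rho=U/B$, where $\mathcal L=0$ and $\mathcal L_T=B(U/B)'$. This gives

$$T\,B'\,\big[(U/B)'\big]^2=0.$$

Call the model *degenerate* if $U/B$ is constant on some interval, so that the whole Lagrangian factorizes there as $B(T)(\text{const}-\rho)$. In a nondegenerate model we must have $B'=0$. Then (28) gives $U''=0$, because $\mathcal L=-12y\mathcal L_T\ne0$. Conversely, $B'=U''=0$ solves (28).

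**Result 4.** *A nondegenerate model of the form [2, 9] has an equilibrium description at the Hawking temperature in a curved universe if and only if $\lambda f_2'=f_1''=0$ over the range of $T$ considered. It is then general relativity with a cosmological constant.*

Linearity in the density is essential here, and the other solutions can be listed locally. Suppose that $\omega=dS$ for a general Lagrangian (1) and $k\ne0$. On a region where $\Phi$ is constant, the theory is general relativity. Where $d\Phi\ne0$, Eq. (13) shows that $S_W-S=(\pi/G)C(\Phi)$ for a function $C$ with $C'=r^2+2yr^4$. Eliminating $y$, we get

$$S=\frac\pi G(\Phi r^2-C),\qquad T=\frac{12}{r^2}-\frac{6C'}{r^4},\qquad \mathcal L=\frac{\Phi}{16\pi G}\Big(T-\frac6{r^2}\Big).\tag{29}$$

Conversely, for any $C$, differentiating (29) gives

$$d\mathcal L=\frac{\Phi}{16\pi G}\,dT+\frac{3}{8\pi^2r^4}\,dS.$$

Wherever the first two relations in (29) can be solved for $(\Phi,r)$, they define a Lagrangian $\mathcal L(T,S)$. Taking $S$ to be any function of the densities with $\partial S/\partial\rho_i<0$ then gives $\omega=dS$. On flat states $C'=3r^2$. There the inversion requires $3\Phi C''\ne8C'$, and $D\neq0$ requires $\Phi C''\ne2C'$. Both hold for $C\propto\Phi^4$, so the family is not empty.

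### 4.2 Second law of thermodynamics

For universal coupling, Eqs. (11), (16) and (20) give the exact rate

$$\frac{d}{dt}(S+S_m)=Ar^2H\Big(\frac{2\pi h}{\chi}+qHs\Big).\tag{30}$$

**Result 5.** *For universal coupling and every $k$, the horizon entropy (25) is non-decreasing on all histories, whatever the sign of $\dot H$. The total entropy is non-decreasing if and only if $2\pi h+\chi qHs\ge0$.*

The recent flat-space formulas are special cases of (30). For minimal coupling and $s=(\rho+p)/T_m$, with $T_m$ the matter temperature, it takes the form of Eq. (3.7) of [14]. If one instead imposes equal temperatures by replacing $s$ with $h/T_h$, then (9) and (30) give

$$T_h\frac{d}{dt}(S+S_m)=\frac{\dot H(\Phi\dot H+H\dot\Phi)}{2GH^4}.\tag{31}$$

For $\Phi=f_Q$ this is the master formula of [12]. The comparison is valid because flat $f(Q)$ cosmology in the coincident gauge has the same reduced action as flat $f(T)$ cosmology.

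The following flat model shows that Result 5 applies where no entropy–area relation can. Take dust and

$$16\pi G\,\mathcal L=\frac{v^2}{v^2+m^4}\,T-6v,\qquad v=\frac{8\pi G\rho+\Lambda}{3},\qquad 0<\frac\Lambda3<m^2.\tag{32}$$

Write $v=m^2\cot\theta$. Eqs. (5) and (7) give

$$H^2=v+\frac{m^4}{v}=\frac{2m^2}{\sin2\theta},\qquad \Phi=\cos^2\theta,\qquad B=1+2\sin^2\theta.\tag{33}$$

Also $D=\mathcal L_T>0$, so the standing assumptions hold at every density. From (6),

$$1+q=\frac32\Big(1-\frac{\Lambda}{3v}\Big)\cos2\theta.\tag{34}$$

The universe begins in an ordinary matter era at $\theta\to0$. It crosses the phantom divide at $\theta=\pi/4$, and tends to a de Sitter state with Hubble rate $H_\infty$ as $v\to\Lambda/3$.

Eq. (11) becomes $\omega=(\pi/Gm^2)\cos^2\theta\,(1+2\sin^2\theta)\,d\theta$, so

$$S=\frac{\pi}{Gm^2}\Big(\frac{3\theta}4+\frac{\sin2\theta}4-\frac{\sin4\theta}{16}\Big).\tag{35}$$

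This entropy is positive and increasing, and it approaches $A/4G$ at early times.

We check the second law in two ranges:

- For $v\ge5m^2$, Eq. (34) gives $1+q\ge\frac32\cdot\frac45\cdot\frac{12}{13}>1$, so the expansion decelerates.
- For $\Lambda/3\le v\le5m^2$, convexity of $v+m^4/v$ gives $H^2\le\max(H_\infty^2,\,26m^2/5)$. Since $H_\infty^2\ge2m^2$, we have $H<2H_\infty$. Also $-q\le5/2$, so $-qH<5H_\infty$.

Because $B\ge1$, the total entropy increases throughout the whole evolution whenever $\sigma H_\infty\le1$.

Now choose two times on opposite sides of the crossing at which $H$ has the same value. The horizon area and volume are equal at these times, while $s$ is smaller at the later one. Hence, for $\sigma>0$, the sum $g(A)+S_m$ decreases between them for *every* function $g$. The Wald-type sum $S_W+S_m$ fails too, since both of its terms decrease after the crossing.

## 5. Conclusions

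We have obtained the laws of horizon thermodynamics for an arbitrary coupling between the torsion scalar and the fluid densities, in flat, closed and open universes. Neither an effective dark fluid nor equal temperatures were assumed.

In the non-equilibrium picture, the production term of indefinite sign in [8, 9] is replaced by one that is never negative. The second law then follows from condition (18), which has the same form for all couplings and curvatures.

In the equilibrium picture, the two-form (21) decides whether an entropy exists. To our knowledge this classification has not been given before. The model of [2, 9] has an equilibrium entropy for every $k$. In a curved universe, however, its temperature differs from the Hawking value unless the model is general relativity or is degenerate. If only some of the fluids couple to torsion, a curved universe has no equilibrium description. The model (32) shows that a phantom crossing is compatible with the second law once the entropy need not be a function of the area.

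These results concern homogeneous, expanding backgrounds under the assumptions of Section 2, with heat defined as in Section 3.1. When $d\omega\ne0$, the entropy $\hat S$ can depend on the chosen region $\mathcal D$. We have not treated inhomogeneous horizons or given a microscopic interpretation of either entropy.
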